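\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Obar}{\overline{\mathcal{O}}_{[2^2,1^2]}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\red}{/\!\!/}
\newcommand{\Giso}{\operatorname{Grass}_{iso}(2,\CC^6)}
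\newcommand{\SlHilb}{Sl_2\text{-}\Hilb(\mu^{-1}(0))}

\title{A direct determination of Becker's $Sl_2$-Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Becker's description of the invariant Hilbert scheme of
$\mu^{-1}(0)$, where $\mu$ is the moment map for $Sl_2$ acting on $(\CC^2)^{\oplus 6}$.
Any local basis of one sheaf of covariants identifies a flat family, over an arbitrary
base, with a level set of the $2\times 2$ determinant. It follows that the Hilbert
functor is represented by a line bundle over the isotropic Grassmannian. Hence the
Hilbert scheme is smooth and connected, and it resolves the symplectic reduction.
\end{abstract}

\maketitle

\section{Introduction}

Given a complex reductive group $G$, an affine $G$-scheme $X$ and a function
$h\colon \Irr(G)\to\NN_0$, the invariant Hilbert scheme $\Hilb^G_h(X)$ of Alexeev and
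Brion \cite{AB} classifies the closed $G$-stable subschemes of $X$ whose coordinate
ring contains each irreducible representation $\rho$ exactly $h(\rho)$ times. One of the
first examples with multiplicities greater than one was computed by Becker \cite{Bec11}.
Terpereau \cite{Ter14a,Ter14b} later treated several series of examples for the
classical groups. In this note we show that Becker's example can be read off from the
definition of the Hilbert functor.

\medskip

The example is the following. The group $Sl_2$ acts on
$(\CC^2)^{\oplus 6}=\Mat_{2\times 6}$ by left multiplication. Put
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$Q=\left(\begin{smallmatrix}0&I_3\\I_3&0\end{smallmatrix}\right)$, so that
$Q=Q^t=Q^{-1}$, and let $\so_6$ be the space of matrices $A$ with $AQ$ skew-symmetric.
The moment map is $\mu(M)=MQM^tJ$, so $\mu^{-1}(0)$ is the subscheme given by
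$MQM^t=0$. By \cite{Bec10}, the map $\nu(M)=M^tJMQ$ identifies the symplectic
reduction with a variety of nilpotent matrices:
\begin{equation}\label{quotient}
\mu^{-1}(0)\red Sl_2=\Obar=\{A\in\so_6\mid A^2=0,\ \rk A\le 2\}.
\end{equation}
The irreducible representations of $Sl_2$ are the spaces $V_d$ of forms of degree $d$ on
$\CC^2$, and the regular representation decomposes as
\begin{equation}\label{regular}
\CC[Sl_2]\cong\bigoplus_{d\ge 0}V_d^{\oplus h(d)},\qquad h(d)=d+1.
\end{equation}
For this $h$ we write $\SlHilb=\Hilb^{Sl_2}_h(\mu^{-1}(0))$. Let $\Giso$ be the
Grassmannian of planes in $\CC^6$ which are isotropic for $Q$.

\begin{thm}[Becker {\cite[Thm 1.1]{Bec11}}]\label{main}
There is an isomorphism of schemes
\begin{equation}\label{result}
\SlHilb\cong\{(A,W)\in\Obar\times\Giso\mid \im A^t\subset W\}.
\end{equation}
This scheme is smooth and connected. Its Hilbert-Chow morphism is $(A,W)\mapsto A$, and
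it is a resolution of singularities of $\mu^{-1}(0)\red Sl_2$.
\end{thm}

\begin{rem}
The identification \eqref{quotient} belongs to the setting of the theorem, here as in
\cite{Bec11}. We need it only to name the target of the resolution, and we verify it in
remark \ref{quotientproof}. For everything else, the representation theory we use is
complete reducibility and \eqref{regular}.
\end{rem}

Becker first determines the main component of the Hilbert scheme. She then excludes
further components by computing tangent spaces and classifying the fixed points of a
$\CC^*$-action. The closest work to ours is Terpereau's reduction principle for $Sl_n$
\cite[\S 2]{Ter14a}. He deduces from the first fundamental theorem that the columns of
a matrix generate the covariants with values in $\CC^n$. This gives a morphism from the
Hilbert scheme of $(\CC^n)^{\oplus m}$ to a Grassmannian, which is a homogeneous bundle.
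Its fibre is shown to be the Hilbert scheme of the space of square matrices, and this is
an affine line by the theorem of Brion and Budmiger on flat quotients
\cite[Prop.~3.15]{Bri}. Zero fibres of moment maps, including the present one, are then
treated in \cite[Thm B, Prop.~C]{Ter14b}.

Thus the use of the covariants with values in $\CC^2$ is due to Becker, who credits Brion
for ideas behind the map to the Grassmannian, and the passage to square matrices is due
to Terpereau. Our simplification is that we never look for generators of the covariants.
On a flat family they form, by definition, a locally free module of rank two. \emph{Any}
basis of it is a $2\times 2$ matrix $N$ of functions, and the matrix of coordinates
factors as $M=NC$ with $C$ defined over the base. So $N$ embeds the family into a level
set of the determinant, and equality of the Hilbert functions makes this embedding an
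isomorphism. (Becker compares Hilbert functions in this way for the $\CC^*$-fixed points
\cite[\S 5.2]{Bec11}.) The rest is matrix algebra. The argument needs no main component,
tangent spaces, fixed points or homogeneous bundles. It does not use the theorem on flat
quotients, the properness of the Hilbert-Chow morphism, or even the existence theorem for
invariant Hilbert schemes.

\medskip

Section \ref{functor} recalls the Hilbert functor, and section \ref{levels} computes the
Hilbert function of the level sets of the determinant. In section \ref{determination} we
put all families into a normal form and represent the functor. The geometric assertions
of the theorem are deduced in section \ref{properties}.

\section{The invariant Hilbert functor}\label{functor}

All schemes and rings are over $\CC$. Let $R$ be a ring and $B$ an $R$-algebra on which
the reductive group $G$ acts rationally by $R$-algebra automorphisms. Then
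$B=\bigoplus_\rho \F_\rho\otimes_\CC V(\rho)$, where $\F_\rho=\Hom_G(V(\rho),B)$ is the
\emph{module of covariants}. We say that $B$ \emph{has Hilbert function} $h$ if every
$\F_\rho$ is a locally free $R$-module of rank $h(\rho)$. In this case $B$ is flat over
$R$.

\begin{defin}[{\cite[Def.~1.5]{AB}}]
A \emph{family} over a scheme $S$ is a closed $G$-stable subscheme $Z\subset X\times S$
whose coordinate ring over each affine open subset of $S$ has Hilbert function $h$. The
\emph{invariant Hilbert functor} sends $S$ to the set of families over $S$, and
$\Hilb^G_h(X)$ is the scheme representing it.
\end{defin}

We need two standard facts.

\begin{lem}\label{standard}
Let $B$ and $B'$ be $R$-algebras with the same Hilbert function $h$.
\begin{enumerate}
\item Every $G$-equivariant surjection of $R$-algebras $B'\to B$ is an isomorphism.
\item If $h$ takes the value $1$ at the trivial representation, then $B^G=R$.
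\end{enumerate}
\end{lem}

\begin{proof}
A surjection between locally free modules of the same finite rank is bijective. For (1),
apply this to the maps $\F'_\rho\to\F_\rho$, which are surjective by complete
reducibility. For (2), apply it to $R\to B^G$. This map is surjective by Nakayama's
lemma, since each fibre of $B^G$ is a one-dimensional algebra over a field and so is
spanned by $1$.
\end{proof}

In the situation of (2), the maps $\CC[X]^G\to B^G=R$ define the \emph{Hilbert-Chow
morphism} $\eta\colon\Hilb^G_h(X)\to X\red G$. From now on $G=Sl_2$, $X=\mu^{-1}(0)$ and
$h(d)=d+1$.

\section{The Hilbert function of the level sets of the determinant}\label{levels}

Let $Sl_2$ act on $\Mat_{2\times 2}$ by left multiplication, and let $N=(n_{ij})$ be the
matrix of coordinates. For a ring $R$ and $\delta\in R$ put
\[
B_\delta=R[n_{11},n_{12},n_{21},n_{22}]/(\det N-\delta).
\]

\begin{lem}\label{level}
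The algebra $B_\delta$ has Hilbert function $h$, and its elements $n_{11},n_{12}$ are
algebraically independent over $R$.
\end{lem}

\begin{proof}
In $P=\CC[\Mat_{2\times 2}]$ choose a graded $Sl_2$-stable complement $H$ to the ideal
$(\det)$. By induction on the degree, multiplication $\CC[\det]\otimes_\CC H\to P$ is
bijective. Specialising $\det$ to $\delta$ gives an equivariant isomorphism of
$R$-modules
\[
B_\delta=R\otimes_{\CC[\det]}P\cong R\otimes_\CC H.
\]
The case $R=\CC$, $\delta=1$ shows that $H\cong\CC[Sl_2]$, so the first claim follows
from \eqref{regular}. The second holds because $n_{11}$ is not a zero divisor in the
polynomial ring, so that every non-zero multiple of $n_{11}n_{22}-n_{12}n_{21}-\delta$
has positive degree in $n_{22}$.
\end{proof}

\section{Determination of the invariant Hilbert scheme}\label{determination}

\subsection{A normal form for families}

We call $C\in\Mat_{2\times 6}(R)$ a \emph{frame} if $CQC^t=0$ and $CD=I_2$ for some
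$D\in\Mat_{6\times 2}(R)$. For a frame $C$, the equivariant linear map $N\mapsto NC$ has
the left inverse $M\mapsto MD$. It therefore identifies $\Spec B_\delta$ with a closed
subscheme
\[
Z(\delta,C)=\{NC\mid \det N=\delta\}\subset\Mat_{2\times 6}\times\Spec R.
\]
On it we have $MQM^t=N(CQC^t)N^t=0$, so $Z(\delta,C)$ is a family by lemma \ref{level}.
The main step of the proof is that locally there are no others.

\begin{prop}\label{normalform}
Let $Z=\Spec B$ be a family over $\Spec R$ whose module of covariants
$\F_1=\Hom_{Sl_2}(V_1,B)$ is free. Then $Z=Z(\delta,C)$ for some $\delta\in R$ and some
frame $C$.
\end{prop}

\begin{proof}
The elements of $\F_1$ are the equivariant morphisms $Z\to\CC^2$, which we write as
columns with entries in $B$. Since $h(1)=2$, a basis of $\F_1$ forms a matrix
$N\in\Mat_{2\times 2}(B)$. Let $M\in\Mat_{2\times 6}(B)$ be the matrix of coordinate
functions on $Z$. Its columns belong to $\F_1$, so
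\[
M=NC\qquad\text{for some }C\in\Mat_{2\times 6}(R).
\]
The function $\delta=\det N$ is invariant, hence lies in $R$ by lemma \ref{standard}(2).
Thus $N$ defines an equivariant homomorphism $B_\delta\to B$. It is surjective because
the entries of $M=NC$ generate $B$. By lemmas \ref{level} and \ref{standard}(1) it is an
isomorphism. It remains to see that $C$ is a frame.

Let $k$ be the residue field of a maximal ideal of $R$, and let $r$ be the rank of $C$
over $k$. The algebra $B_\delta\otimes_R k$ has Krull dimension $3$. It is generated by
the entries of $NC$, hence by $2r$ elements, so $r=2$. Therefore $C\colon R^6\to R^2$ is
surjective and has a right inverse.

Finally, write the symmetric matrix $CQC^t$ as $(s_{ij})$. The upper left entry of the
equation $0=MQM^t=N(CQC^t)N^t$ reads
\[
s_{11}n_{11}^2+2s_{12}n_{11}n_{12}+s_{22}n_{12}^2=0,
\]
and lemma \ref{level} gives $CQC^t=0$.
\end{proof}

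\subsection{The incidence scheme}

An $S$-point of $\Giso$ is a subbundle $W\subset\OO_S^6$ of rank two on which the form
$Q$ vanishes. Since $(QC^t)^tQ(QC^t)=CQC^t$, these are the subsheaves which are locally
of the form $W_C=\im(QC^t)$ for a frame $C$. For a matrix $K$ with six columns, the
condition $\im(QK^t)\subset W_C$ says that the rows of $K$ are linear combinations of
those of $C$. So if $CD=I_2$, then
\begin{equation}\label{rows}
\im(QK^t)\subset W_C\iff K=KDC.
\end{equation}
Consider the closed subscheme
\[
Y=\{(A,W)\in\so_6\times\Giso\mid\im A^t\subset W\}.
\]
Here and below, an inclusion in $W$ stands for the vanishing of the induced map to
$\OO^6/W$. We shall see in section \ref{properties} that $Y$ is the right-hand side of
\eqref{result}.

\begin{lem}\label{linebundle}
For a frame $C$ over $R$, the map $\delta\mapsto\delta\,\nu(C)=\delta\,C^tJCQ$ is a
bijection from $R$ onto $\{A\in\so_6(R)\mid\im A^t\subset W_C\}$. Hence $Y$ is the total
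space of a line bundle over $\Giso$.
\end{lem}

\begin{proof}
Put $K=AQ$. By \eqref{rows}, the conditions on $A$ are $K^t=-K$ and $K=KDC$. Transposing
gives $K=C^tD^tK$, so $K=C^t(D^tKD)C$. The skew-symmetric $2\times 2$ matrix $D^tKD$
equals $\delta J$ for some $\delta\in R$, whence $K=\delta\,C^tJC$. Conversely,
$K=\delta\,C^tJC$ satisfies both conditions, and it determines $\delta$ through
$D^tKD=\delta J$.
\end{proof}

\subsection{The points of $Y$ as subschemes of $\mu^{-1}(0)$}

To a point $(A,W)\in Y(S)$ we attach the closed subscheme
\[
Z_{A,W}=\{M\mid \im(QM^t)\subset W,\ \nu(M)=A\}\subset\Mat_{2\times 6}\times S.
\]
Its formation commutes with base change.

\begin{prop}\label{represent}
For every scheme $S$, the map $(A,W)\mapsto Z_{A,W}$ is a bijection from $Y(S)$ onto the
set of families over $S$. Thus $\SlHilb\cong Y$, and $\eta(A,W)=A$.
\end{prop}

\begin{proof}
Suppose first that $S=\Spec R$ and $(A,W)=(\delta\,\nu(C),W_C)$. By lemma
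\ref{linebundle}, this is always the case locally. By \eqref{rows}, the first condition
defining $Z_{A,W}$ says that $M=NC$, where $N=MD$. As $N^tJN=(\det N)J$, the second
condition becomes $(\det N)\,\nu(C)=\delta\,\nu(C)$, that is, $\det N=\delta$. Hence
\begin{equation}\label{local}
Z_{\delta\nu(C),\,W_C}=Z(\delta,C).
\end{equation}
In particular $Z_{A,W}$ is always a family.

This family determines $(A,W)$, as may be checked in the local situation \eqref{local}.
Indeed, $A$ is the matrix $\nu(M)$, whose entries lie in $R\subset B_\delta$. By lemma
\ref{level}, a vector $w\in R^6$ satisfies $Mw=NCw=0$ in $B_\delta^2$ if and only if
$Cw=0$. So the family determines $\ker C=W^\perp$, the orthogonal complement for $Q$, and
hence $W$.

By proposition \ref{normalform} and \eqref{local}, every family is locally of the form
$Z_{A,W}$. The local pairs $(A,W)$ agree on overlaps by the uniqueness just shown, so
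they glue to a point of $Y(S)$. Finally, $\eta(A,W)=A$ because $\nu=A$ on $Z_{A,W}$.
\end{proof}

\section{Geometric properties}\label{properties}

\subsection{Smoothness and connectedness}\label{smooth}

We recall why the projective scheme $\Giso$ is smooth and connected. The map
$C\mapsto CQC^t$ to the space of symmetric $2\times 2$ matrices is a submersion at every
$C$ with a right inverse $D$, since its differential sends $\frac12\Sigma D^tQ$ to
$\Sigma$ for every symmetric $\Sigma$. So the frames form a smooth scheme of dimension
$9$. It is a principal $Gl_2$-bundle over $\Giso$, which is therefore smooth of dimension
$5$. By Witt's theorem $O_6$ acts transitively on the isotropic planes. So does the
connected group $SO_6$, because the reflection exchanging $e_3$ and $e_6$ fixes the
isotropic plane $\langle e_1,e_2\rangle$.

By lemma \ref{linebundle}, $Y$ is then smooth and connected of dimension $6$. At each of
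its points, the matrix $A=\delta\,C^tJCQ$ has rank at most $2$, and $A^2=0$ because
$CQC^t=0$. Being reduced, $Y$ is thus a subscheme of $\Obar\times\Giso$, and so it equals
the right-hand side of \eqref{result}.

\subsection{The Hilbert-Chow morphism}

The projection $\eta\colon Y\to\Obar$ is projective, and $\eta^{-1}(0)$ is the zero
section of the line bundle. Let $0\ne A\in\Obar$. Since $AQ$ is skew-symmetric, $A$ has
rank exactly $2$ and $AQA^t=-A^2Q=0$. So $\im A^t$ is an isotropic plane, and it is the
only $W$ with $(A,W)\in Y$. As the rank is constant, $A\mapsto(A,\im A^t)$ is a morphism
on the variety $\Obar\setminus\{0\}$, and it is inverse to $\eta$ there. Hence $\eta$ is
surjective, projective and birational with smooth source. This completes the proof of
theorem \ref{main}.\qed

\begin{remark}\label{quotientproof}
For completeness we verify \eqref{quotient}. The scheme $\mu^{-1}(0)$ is cut out by three
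equations in $\CC^{12}$, so all its components have dimension at least $9$. By section
\ref{smooth} it is smooth of dimension $9$ at the matrices of rank $2$, while the
matrices of smaller rank form a set of dimension $7$. It is therefore a generically
reduced complete intersection, hence reduced. By the first fundamental theorem
\cite[\S 11.1.2]{Pro}, the algebra $\CC[\Mat_{2\times 6}]^{Sl_2}$ is generated by the
$2\times 2$ minors, that is, by the entries of $\nu$. Thus $\nu$ identifies
$\mu^{-1}(0)\red Sl_2$ with the reduced closed subscheme $\nu(\mu^{-1}(0))$ of $\so_6$.
This lies in $\Obar$, since $\rk\nu(M)\le 2$ and $\nu(M)^2=M^tJ(MQM^t)JMQ=0$. It is all
of $\Obar$, since every $A\in\Obar$ occurs in a pair $(A,W)\in Y$, and $\nu=A$ on the
non-empty scheme $Z_{A,W}$.
\end{remark}

\end{document}
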